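\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sasakian metrics on flows $C^0$-close to a Reeb flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasakian metrics, transversely holomorphic flows, K\"ahler stability, Kuranishi family}
\subjclass[2020]{Primary: 32G07; Secondary: 53C25, 53C12}

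\begin{abstract}
We determine which transversely holomorphic flows in a $C^0$-neighborhood of the Reeb flow of a closed Sasakian manifold carry a compatible Sasakian metric. They are the Riemannian ones whose basic Euler class has type $(1,1)$. Neither a family of flows nor any control of transverse metrics is needed. Without any condition on the Euler class, every Riemannian flow in the neighborhood is $K$-contact and transversely K\"ahler, with the same basic Hodge numbers as the Reeb flow. On the way we prove that the Kuranishi family of a transversely holomorphic flow is complete for the $C^0$ topology.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Characterization of Sasakian flows near a Reeb flow}
Small deformations of a compact K\"ahler manifold are K\"ahler, by the theorem of Kodaira and Spencer~\cite{KS}. In Sasakian geometry the part of the complex structure is played by the Reeb flow, a one-dimensional foliation with a transverse complex structure. A transversely holomorphic flow can come from a Sasakian metric only if it is Riemannian and its basic Euler class has type $(1,1)$. Nozawa~\cite[Theorem~1.1]{Noz} proved that these conditions suffice for the members near the origin of a smooth family of flows, provided that a smooth family of transverse metrics is given which starts at the Sasakian one.

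This proviso is a real restriction. A smooth family of flows, each of them Riemannian, need not have even a continuous family of transverse metrics (Example~\ref{ex:sphere}). Our main result dispenses with the family and with the transverse metrics, and it asks for no closeness of derivatives.

Throughout the introduction, $(M,g_0,\eta_0)$ is a closed connected Sasakian manifold with Reeb flow $(\F_0,J_0)$. All flows are smooth. Two of them are $C^0$-close if their tangent line fields and their transverse complex structures are uniformly close.

\begin{theorem}\label{thm:main}
There is a $C^0$-neighborhood $\mathcal U$ of $(\F_0,J_0)$ in the space of all transversely holomorphic flows on $M$ with the following property. A flow $(\F,J)$ in $\mathcal U$ admits a compatible Sasakian metric if and only if $\F$ is Riemannian and its basic Euler class has type $(1,1)$.
\end{theorem}

\noindent The Euler class is defined for isometric flows, and it is part of the assertion that the Riemannian flows in $\mathcal U$ are isometric. The theorem fails on some connected families of transversely K\"ahler flows if closeness is dropped, and it fails if $C^0$ is replaced by $L^q$ for any $q<\infty$ (Example~\ref{ex:sharp}). We do not obtain an explicit size for $\mathcal U$.

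\subsection{Stability of transversely K\"ahler structures}
The next result describes the Riemannian flows in $\mathcal U$ whatever their Euler class.

\begin{theorem}\label{thm:kahler}
The neighborhood $\mathcal U$ can be chosen so that the following holds for every $(\F,J)\in\mathcal U$ such that $\F$ is Riemannian.
\begin{enumerate}
\item $\F$ is the Reeb flow of a contact form $\eta$ with
\begin{equation}\label{eq:normal}
d\eta=\omega+\sigma+\overline\sigma,
\end{equation}
where $\omega$ is a transverse K\"ahler form of $(\F,J)$ and $\sigma$ is a closed basic $(2,0)$-form. In particular, $\F$ is isometric, $K$-contact and transversely K\"ahler.
\item $h_b^{p,q}(\F,J)=h_b^{p,q}(\F_0,J_0)$ for all $p$ and $q$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:h02}
If $h^{0,2}_b(\F_0,J_0)=0$, then a flow in $\mathcal U$ admits a compatible Sasakian metric if and only if it is Riemannian.
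\end{corollary}

El Kacimi Alaoui and Gmira~\cite{EG} proved that the transverse K\"ahler property of a homologically orientable foliation is stable when the underlying smooth foliation is kept fixed; see also Ra\'zny~\cite{Raz}. When the foliation moves, stability fails, even among isometric flows (Example~\ref{ex:hopf}). Theorem~\ref{thm:kahler} shows that it holds for Reeb flows of Sasakian manifolds. The invariance of basic Hodge numbers was proved by Goertsches, Nozawa and T\"oben~\cite{GNT} for a fixed $CR$-structure, and by Ra\'zny~\cite{Raz} for all smooth families of Sasakian structures. The flows in Theorem~\ref{thm:kahler} need not be Sasakian (Example~\ref{ex:irregular}).

Corollary~\ref{cor:h02} should be compared with~\cite[Corollary~1.4]{Noz}, on smooth families through a positive Sasakian metric. Boyer, Huang and T\o nnesen-Friedman~\cite[Theorem~1.2]{BHT} treat transversely K\"ahler deformations when $b_1(M)=h_b^{0,2}=0$. (Section~3 of the arXiv version of~\cite{BHT} quotes~\cite{EG} for the whole Kuranishi space. Examples~\ref{ex:sphere} and~\ref{ex:hopf} show that it cannot be applied in that generality.)

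Since the transverse metrics of the flows in $\mathcal U$ cannot be controlled, the elliptic theory in our proof uses the transversely holomorphic structure alone. We show that closed holomorphic $1$-forms and $2$-forms extend to \emph{all} nearby flows, Riemannian or not. This gives an almost complex structure on $M\times\R$ with a strictly plurisubharmonic function. Only then do we use the Riemannian hypothesis, in order to average this function over a torus.

\subsection{Smooth families}
When a smooth family of transverse metrics is given, the contact forms can be chosen smoothly. Let $\{(\F^t,J^t,g^t_\nu)\}$, with $t$ near $0$ in $\R^\ell$, be a smooth family of transversely holomorphic Riemannian flows whose member at $0$ underlies $(g_0,\eta_0)$.

\begin{theorem}\label{thm:family}
For $t$ near $0$ there is a smooth family of contact forms $\eta^t$, with $\eta^0=\eta_0$, such that $\eta^t$ has Reeb flow $\F^t$ and satisfies~\eqref{eq:normal} for $J^t$. At each such $t$ for which the basic Euler class has type $(1,1)$, the form $\eta^t$ defines a compatible Sasakian metric.
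\end{theorem}

\noindent Theorem~1.1 of~\cite{Noz} is the case in which the Euler class has type $(1,1)$ for every $t$. The existence of $K$-contact structures in smooth families of Riemannian flows is~\cite[Theorem~1.5]{Noz}.

\subsection{Completeness of the Kuranishi family in the $C^0$ topology}
We pass from the $C^\infty$ topology to the $C^0$ topology by the following result, which has no Sasakian hypothesis.

\begin{theorem}\label{thm:C0}
Let $\mathcal N$ be a $C^\infty$-neighborhood of a transversely holomorphic flow on a closed manifold. Every transversely holomorphic flow which is sufficiently $C^0$-close to it is mapped into $\mathcal N$ by a diffeomorphism.
\end{theorem}

\noindent The image belongs to the Kuranishi family. The completeness theorems of Kuranishi~\cite{Kur} and of Girbau, Haefliger and Sundararaman~\cite{GHS} concern structures which are close together with some derivatives. Beltrami differentials which are small only in the supremum norm have been used to extend closed forms on K\"ahler manifolds by Liu and Zhu~\cite{LZ}, and to study K\"ahler stability in families by Liu and Shen~\cite{LS}. Lemma~\ref{lem:Psi} below is modeled on the operator $I+T\varphi$ of~\cite{LZ}.

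\section{Transversely holomorphic flows and their Hodge filtrations}

From now on $M$ is closed and connected, of dimension $m=2n+1\ge3$. Forms and cohomology have complex coefficients unless the contrary is stated.

\subsection{Involutive bundles}
We record a transversely holomorphic flow $(\F,J)$ by the preimage $V\subset TM\otimes\C$ of the $(-i)$-eigenbundle of $J$ in $(TM/T\F)\otimes\C$. It is an involutive subbundle of rank $n+1$ with $V+\overline V=TM\otimes\C$, and $V\cap\overline V=T\F\otimes\C$. Conversely, by Nirenberg's theorem~\cite{Nir}, every such subbundle is spanned by $\partial_t$ and the $\partial_{\bar z_j}$ in suitable local coordinates $(t,z)\in\R\times\C^n$. The $C^k$ topologies are those on sections of the Grassmann bundle. A function $u$ with $du|_V=0$ is locally a holomorphic function of $z$. If it is defined on all of $M$, it is constant.

Let $V^\perp$ be the annihilator of $V$, and let $F^p_V\subset\Omega^\bullet(M)$ be the ideal generated by the sections of $\wedge^pV^\perp$. Then
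\[
dF^p_V\subset F^p_V,\qquad F^p_V\wedge F^q_V\subset F_V^{p+q},\qquad F_V^{n+1}=0 .
\]
The complexes $F_V^p$ and $\Omega^\bullet(M)/F_V^1=C^\infty(\wedge^\bullet V^*)$ are elliptic. Indeed, for a real covector $\zeta\neq0$ there is $X\in V$ with $\zeta(X)=1$, and $\iota_X$ contracts the symbol sequences. The closed $2$-forms in $F^2_V$ are the closed basic $(2,0)$-forms.

For an elliptic complex with chosen metrics, we write $\Pi$ for the harmonic projection and $h=d^*G$, where $G$ is the Green operator. Thus $1=dh+hd+\Pi$.

\subsection{Isometric flows and the basic Euler class}\label{sec:iso}
A flow is \emph{isometric} if it is generated by a nowhere vanishing Killing field $\xi$ of some metric. The closure of the flow of $\xi$ in the isometry group is then a torus $T$, which preserves $V$. Choose a real $T$-invariant $1$-form $\chi$ with $\chi(\xi)=1$. The \emph{basic Euler class} is $e=[d\chi]\in H^2_b(\F)$. It has \emph{type $(1,1)$} if $[(d\chi)^{0,2}]=0$ in the basic Dolbeault group $H_b^{0,2}$.

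Since $\iota_\xi$ acts on each of the elliptic complexes above, Cartan's formula shows that the flow of $\xi$ acts trivially on their cohomology. Coboundaries form a closed subspace, so \emph{averaging over $T$ induces the identity on cohomology}. Let $F_b^p$ consist of the basic forms in $F_V^p$. The invariant elements of $F^p_V$ are the forms $a+\chi\wedge b$ with $a,b\in F_b^p$. We obtain exact sequences, compatible with the inclusions $F^{p}\subset F^0$,
\begin{equation}\label{eq:gysin}
H^{k-2}(F^p_b)\xrightarrow{\ e\ }H^k(F_b^p)\longrightarrow H^k(F^p_V)\longrightarrow H^{k-1}(F_b^p)\xrightarrow{\ e\ }H^{k+1}(F_b^p).
\end{equation}
For $p=0$ this is the Gysin sequence. It shows that $e$ spans the kernel of $H_b^2\to H^2(M)$, so the condition on the type of $e$ is independent of all choices.

For an isometric transversely K\"ahler flow we use the basic Hodge theory of El Kacimi Alaoui~\cite{EK}. Each basic class has a unique harmonic representative. The K\"ahler identities, the Hodge decomposition, the Hodge symmetry, the duality $h_b^{p,q}=h_b^{n-p,n-q}$ and the hard Lefschetz theorem hold. In particular, closed basic $(p,0)$-forms and their conjugates are harmonic, and
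\[
H^k(F^p_b)=F^pH_b^k:=\bigoplus_{r\ge p}H_b^{r,k-r}\subset H_b^k .
\]

\subsection{Sasakian structures}
Our sign convention is $\omega(X,JX)>0$ for a transverse K\"ahler form. A Sasakian metric compatible with $(\F,J)$ amounts to a real $1$-form $\eta$, nowhere zero on $T\F$, such that $d\eta$ is a transverse K\"ahler form. A contact form with Riemannian Reeb flow is $K$-contact. For both facts see~\cite[Section~2]{Noz}.

Except in Section~\ref{sec:C0}, $V_0$ denotes the Reeb flow of a Sasakian metric with contact form $\eta_0$. We put $\omega_0=d\eta_0$, and write $\HH_b^{p,q}$ for its spaces of basic harmonic forms.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item For $k\le n$, every class in $H^k(M)$ is represented by an $\F_0$-basic form.
\item Let $p\geq1$. If a $(k+1)$-form $z\in F^p_{V_0}$ is exact on $M$, then $z=\omega_0\wedge\psi+da$ with $\psi\in\HH_b^{p-1,k-p}$ and $a\in F^p_{V_0}$.
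\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Gysin sequence and the hard Lefschetz theorem. For (2), compare~\eqref{eq:gysin} with the Gysin sequence. The image of $[z]$ in $F^pH_b^k\subset H_b^k$ vanishes, so $[z]$ comes from a class in $F^pH_b^{k+1}$. That class vanishes in $H^{k+1}(M)$, hence equals $[\omega_0\wedge\psi]$ with $\psi$ harmonic. A component $\psi'$ of $\psi$ of type $(r,k-1-r)$ satisfies $\omega_0\wedge\psi'=0$ if $r<p-1$. If $r\ge p$, then $\omega_0\wedge\psi'=d(\eta_0\wedge\psi')\in dF^p_{V_0}$.
\end{proof}

\section{Completeness in the $C^0$ topology}\label{sec:C0}

In this section $V_0$ is an arbitrary transversely holomorphic flow. Fix a hyperplane field $\mathcal D$ transverse to $\F_0$, and let $Q\subset\mathcal D\otimes\C$ be the $i$-eigenbundle of $J_0$. Then $TM\otimes\C=V_0\oplus Q$. Let $\A^q$ be the space of $Q$-valued $q$-forms which vanish as soon as one argument lies in $Q$. If $V$ is complementary to $Q$ and $\beta$ is a $Q$-valued form, let $r_V\beta$ be the element of $\A^\bullet$ which agrees with $\beta$ on $V$. We use the same notation for forms with other coefficients, and put $r_0=r_{V_0}$. Constants $C$ depend only on $V_0$ and on the fixed choices.

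\subsection{The Kuranishi family}
We recall Kuranishi's construction~\cite{Kur}, keeping its non-integrable members. Let $\theta_0$ be the projection onto $Q$ along $V_0$. For $\mu\in\A^1$, the form $\theta_\mu=\theta_0+\mu$ is again a projection onto $Q$. Call its kernel $V_\mu$. Fix a connection $D$ on $Q$ and set
\[
\nabla^\mu_XY=D_XY-(d^D\theta_\mu)\bigl(X-\tfrac12\theta_\mu X,\,Y\bigr),\qquad N(\mu)=d^{\nabla^\mu}\theta_\mu .
\]
The connection $\nabla^\mu$ is chosen so that $N(\mu)\in\A^2$. For sections $X,Y$ of $V_\mu$ we have $N(\mu)(X,Y)=-\theta_\mu[X,Y]$. Hence $V_\mu$ is involutive if and only if $N(\mu)=0$.

Put $\nabla=\nabla^0$ and $d_0=r_0d^\nabla$. We have $d^\nabla\theta_0=0$, so $\nabla_XY=\theta_0[X,Y]$ for $X\in V_0$. By the Jacobi identity $\nabla$ is flat along $V_0$, and $(\A^\bullet,d_0)$ is an elliptic complex. The operators $h$, $\Pi$ and the harmonic space $\HH^1\subset\A^1$ refer to this complex. The derivative of $N$ at $0$ is $d_0$.

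\begin{lemma}\label{lem:kur}
There are $\mu_s\in\A^1$, for $s$ near $0$ in $\HH^1$, with the following properties.
\begin{enumerate}
\item The map $s\mapsto\mu_s$ is smooth into the space of $C^3$ sections, and its derivative at $0$ is the inclusion. Moreover $\mu_s\to\mu_0=0$ in $C^\infty$ as $s\to0$.
\item The forms $N_s=N(\mu_s)$ satisfy $hN_s=0$ and $\|N_s\|_{C^1}\le C\|\Pi N_s\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $k$, the map $\mu\mapsto hN(\mu)+d_0h\mu+\Pi\mu$ is smooth on $W^{k,2}$, and its derivative at $0$ is the identity. Let $\mu_s$ be the local preimage of $s$. The three terms are mutually orthogonal, so $hN_s=0$ and $d_0^*\mu_s=0$. Thus $\mu_s$ solves the quasilinear elliptic equation $d_0^*N(\mu)+d_0d_0^*\mu=0$, and it is smooth. Since $k$ is arbitrary, (1) follows.

The form $d^{\nabla^\mu}N(\mu)=(d^{\nabla^\mu})^2\theta_\mu$ vanishes on $V_\mu$. Therefore $d_0N(\mu)=(r_0d^\nabla-r_{V_\mu}d^{\nabla^\mu})N(\mu)$, and $\|d_0N_s\|_{W^{k-1,2}}\le o(1)\|N_s\|_{W^{k,2}}$ as $s\to0$. Now (2) follows from $N_s=\Pi N_s+hd_0N_s$.
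\end{proof}

\subsection{Comparison of two complexes}
Let $V$ be a transversely holomorphic flow at $C^0$-distance at most $\eps$ from $V_0$, with $\eps$ small. Then $|r_V-r_0|\le C\eps$ pointwise. Put $d_V=r_Vd^\nabla$ on $\A^\bullet$. Since $V$ is involutive,
\begin{equation}\label{eq:inv}
r_Vd^\nabla=d_Vr_V .
\end{equation}
The coefficients of $d_V$ involve derivatives of $V$, over which we have no control. The next lemma removes them.

\begin{lemma}\label{lem:Psi}
There is an elliptic pseudodifferential operator $\Psi$ of order $0$ on $\A^\bullet$, preserving degrees, such that $\Psi-1$ and $d_V\Psi-\Psi d_0$ have operator norm at most $C\eps$ on $L^m$ and on $L^{2m}$.
\end{lemma}

\begin{proof}
The operator $S=d^\nabla h+hd_0+\Pi$, from $\A^q$ to $Q$-valued $q$-forms, has order $0$ and does not depend on $V$. It satisfies $r_0S=1$. The operator
\[
K=d^\nabla S-Sd_0=(d^\nabla)^2h+d^\nabla\Pi
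\]
has order $-1$, and $r_0K=d_0^2h+d_0\Pi=0$. Both operators are bounded on $L^q$ for $1<q<\infty$. Put $\Psi=r_VS$. Then $\Psi-1=(r_V-r_0)S$, which also shows that $\Psi$ is elliptic. By~\eqref{eq:inv}, $d_V\Psi-\Psi d_0=(r_V-r_0)K$.
\end{proof}

\noindent Thus $\Psi$ is invertible on $L^m$ and $L^{2m}$. Being elliptic, it is also injective on distributions.

\subsection{Proof of Theorem~\ref{thm:C0}}
We construct a diffeomorphism $f$ with $f_*V=V_{\mu_s}$ and $|s|\le C\eps$. This suffices by Lemma~\ref{lem:kur}(1). We write $\|\cdot\|_q$ for the $L^q$ norm.

\smallskip\noindent\emph{Step 1: the choice of $f$ and $s$.}
Fix a Riemannian metric. For a small section $v$ of $Q$ of class $W^{1,2m}\subset C^0$, let $f_v(x)=\exp_x(v+\overline v)$. Identify $f_v^*Q$ with $Q$ by $\nabla$-parallel transport along the geodesics, and put $\Theta(v,s)=f_v^*\theta_{\mu_s}$. This form is affine in $\nabla v$, with coefficients of class $C^3$ in $(x,v,s)$. So $\Theta$ is a $C^1$ map from a neighborhood of $0$ in $W^{1,2m}\times\HH^1$ to $L^{2m}$. We have $\Theta(0,0)=\theta_0$. By Cartan's formula and $d^\nabla\theta_0=0$, the derivative at the origin is $(v,s)\mapsto\nabla v+s$. Put
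\[
u(v,s)=\Psi^{-1}r_V\Theta(v,s),\qquad \mathcal G_V(v,s)=(hu,\Pi u).
\]
We regard $\mathcal G_V$ as a map from a ball in $(W^{1,2m}\cap\ker\Pi)\times\HH^1$ to the same Banach space. For $V=V_0$ we have $\Psi=1$, so $\mathcal G_{V_0}(0)=0$ and the derivative at $0$ is the identity. On a fixed ball, $\mathcal G_V-\mathcal G_{V_0}$ has $C^1$ norm at most $C\eps$. By the contraction principle there is $(v,s)$ with
\[
hu=0,\qquad\Pi u=0,\qquad\|v\|_{W^{1,2m}}+|s|\le C\eps .
\]
Write $f=f_v$ and $\Theta=\Theta(v,s)$.

\smallskip\noindent\emph{Step 2: $u=0$ and $N_s=0$.}
Let $A=f^*\nabla^{\mu_s}-\nabla$, an endomorphism-valued $1$-form. Pointwise $|A|\le C(|v|+|s|)(1+|\nabla v|)$, so $\|A\|_{2m}\le C\eps$. Since $N_s$ is a $2$-form, $\|f^*N_s-N_s\|_m\le C\eps\|N_s\|_{C^1}$. Pulling back the definition of $N_s$ gives
\[
d^\nabla\Theta+A\wedge\Theta=f^*N_s .
\]
This holds in the sense of distributions, by approximation of $v$ by smooth sections. Applying $r_V$ and~\eqref{eq:inv}, we get
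\[
\Psi d_0u=r_Vf^*N_s-r_VA\wedge\Psi u-(d_V\Psi-\Psi d_0)u .
\]
By Lemma~\ref{lem:Psi} and H\"older's inequality, $d_0u$ lies in $L^m$ and
\begin{equation}\label{eq:absorb}
\|d_0u-N_s\|_m\le C\eps\bigl(\|N_s\|_{C^1}+\|u\|_{2m}\bigr).
\end{equation}
Now $h(d_0u-N_s)=u$ and $\Pi(d_0u-N_s)=-\Pi N_s$. The operator $h$ maps $L^m$ boundedly to $W^{1,m}\subset L^{2m}$. With Lemma~\ref{lem:kur}(2), this gives
\[
\|N_s\|_{C^1}+\|u\|_{2m}\le C\|d_0u-N_s\|_m .
\]
For small $\eps$, comparison with~\eqref{eq:absorb} gives $u=0$ and $N_s=0$. So $V'=V_{\mu_s}$ is a transversely holomorphic flow, with foliation $\F'$ say, and $df(V)\subset V'$ almost everywhere.

\smallskip\noindent\emph{Step 3: $f$ is a diffeomorphism.}
Let $z'$ be local transverse holomorphic coordinates for $V'$. Then $z'\circ f$ is annihilated by $V$, hence smooth. The small discs $\exp_x(\mathcal D_x)$ are transverse to $\F'$. Therefore the implicit function theorem recovers $v$ from $z'\circ f$, and $f$ is smooth.

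Let $\xi$ be a unit vector tangent to $\F$ at $x$. Then $df(\xi)$ is real and lies in $V'$, so it is tangent to $\F'$. Differentiating $f=\exp(v+\overline v)$ shows that $df(\xi)$ is the sum of a vector close to $\xi$ and a vector tangent to the disc $\exp_x(\mathcal D_x)$. Hence $df(\xi)\ne0$.

It remains to treat the normal directions. Take a chart $(t,z)$ for $V_0$ centered at $x$, of a size independent of $x$, and let $B$ be the slice $t=0$. The flows $V$ and $V'$ induce complex structures $J$ and $J'$ on $B$ which are $C^0$-close to the standard one. Let $\pi'$ be the local projection onto $B$ along $\F'$. On a smaller ball $B'$ of fixed radius, $\phi=\pi'\circ f\colon(B',J)\to(B,J')$ is holomorphic and uniformly close to the inclusion. So the fiber $\phi^{-1}(\phi(x))$ is a compact analytic subset of $(B',J)$, and $\phi$ has degree $1$ over $\phi(x)$. The standard symplectic form of $B'$ is exact and tames $J$. By Stokes' theorem the fiber has no component of positive dimension, so it is finite. The local degrees of $\phi$ at its points are positive and add up to $1$. Thus the local degree at $x$ is $1$, and $d\phi_x$ is invertible.

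We conclude that $f$ is a local diffeomorphism. It is homotopic to the identity, hence a diffeomorphism, and $f_*V=V'$. \qed

\begin{remark}
The same proof applies to complex structures on a closed manifold, with $V=T^{0,1}$, $Q=T^{1,0}$ and leaves reduced to points. Together with the Kodaira--Spencer theorem, it shows that every complex structure sufficiently $C^0$-close to a K\"ahler one is K\"ahler.
\end{remark}

\section{Extension of closed forms to nearby flows}

We return to a Sasakian flow $V_0$. In this section $V$ is any transversely holomorphic flow in a sufficiently small $C^\infty$-neighborhood of $V_0$. It need not be Riemannian. Limits are taken in the $C^\infty$ topology.

\subsection{A finite-dimensional model}
Fix $p\geq1$. Let $h$, $\Pi$ and the harmonic space $\HH_p$ refer to the complex $F^p_{V_0}$. Let $P_V\colon\Omega^\bullet(M)\to F_V^p$ be the pointwise orthogonal projection, and put $P=P_{V_0}$. The following is a form of the perturbation theory of~\cite{KS}.

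\begin{lemma}\label{lem:model}
There are linear maps $j_V\colon\HH_p\to F^p_V$ of degree $0$ and $R_V\colon\HH_p\to\HH_p$ of degree $1$ with $dj_V=j_VR_V$. They depend continuously on $V$, and smoothly in smooth families. The map $j_{V_0}$ is the inclusion, and $R_{V_0}=0$. Moreover, $\dim H^k(F^p_V)\le\dim H^k(F^p_{V_0})$ for all $k$.
\end{lemma}

\begin{proof}
The operator $\Phi=dhP+hPd+\Pi P\colon\Omega^\bullet(M)\to F^p_{V_0}$ has order $0$, and it is the identity on $F^p_{V_0}$. It satisfies $\Phi d-d\Phi=\Pi Pd$. For $V$ near $V_0$, the operator $\Phi P_V=1+\Phi(P_V-P)$ on $F^p_{V_0}$ is elliptic and invertible on $L^2$, hence on every Sobolev space. So $\Phi$ restricts to an isomorphism $\Phi_V\colon F_V^p\to F^p_{V_0}$, whose inverse depends on $V$ as stated. Put $j_V=\Phi_V^{-1}|_{\HH_p}$ and $R_V=\Pi Pdj_V$. Then $\Phi dj_V=R_V$, that is, $dj_V=j_VR_V$. Finally, $\Phi_V$ induces an isomorphism of complexes from $F_V^p/j_V\HH_p$ to the acyclic complex $F^p_{V_0}/\HH_p$. Hence $(\HH_p,R_V)$ computes $H^\bullet(F_V^p)$.
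\end{proof}

For a closed form $\gamma\in F^p_{V_0}$, put
\[
E^p_V\gamma=j_V\Pi\gamma+dP_Vh\gamma\in F_V^p .
\]
This is complex linear in $\gamma$. We have $E^p_{V_0}\gamma=\gamma$ and $dE^p_V\gamma=j_VR_V\Pi\gamma$.

\subsection{Vanishing of the obstructions}

\begin{proposition}\label{prop:extend}
Let $(k,p)$ be $(1,1)$, $(2,1)$ or $(2,2)$. For $V$ near $V_0$, the form $E^p_V\gamma$ is closed for every closed $k$-form $\gamma\in F^p_{V_0}$.
\end{proposition}

\begin{proof}
We treat the three cases in order. We must show that $R_V$ vanishes in degree $k$. Otherwise there is a sequence $V_i\to V_0$ such that $R_{V_i}$ has norm $\eps_i>0$ in degree $k$. Then $\eps_i\to0$, and after passing to a subsequence $R_{V_i}/\eps_i\to R\ne0$ in degree $k$.

Let $\gamma\in F^p_{V_0}$ be a closed $k$-form. The form $R\Pi\gamma=\lim\eps_i^{-1}dE^p_{V_i}\gamma$ is exact on $M$. By Lemma~\ref{lem:kernel} we can write
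\[
R\Pi\gamma=\omega_0\wedge\psi_\gamma+da,\qquad\psi_\gamma\in\HH_b^{p-1,k-p},\quad a\in F^p_{V_0}.
\]
Since $R\Pi\gamma$ is harmonic in $F^p_{V_0}$, it suffices to prove $\omega_0\wedge\psi_\gamma=0$ for every $\gamma$: this gives $R=0$, a contradiction. If $k=2$ and $n=1$, it holds because basic $3$-forms vanish. So we assume $n\ge2$ when $k=2$.

Put $\gamma_i=E^p_{V_i}\gamma-\eps_iP_{V_i}a\in F^p_{V_i}$. Then $\eps_i^{-1}d\gamma_i\to d(\eta_0\wedge\psi_\gamma)$. Using the Green operator of the de Rham complex, we obtain a decomposition
\begin{equation}\label{eq:split}
\gamma_i=c_i+\eps_ib_i,\qquad dc_i=0,\qquad c_i\to\gamma,\qquad b_i\to\eta_0\wedge\psi_\gamma .
\end{equation}

\emph{The case $(1,1)$.} Here $\psi_\gamma$ is a constant. We have $\gamma_i\wedge(d\gamma_i)^n\in F_{V_i}^{n+1}=0$. By~\eqref{eq:split} and Stokes' theorem, $\int_Mb_i\wedge(db_i)^n=0$. In the limit, $\psi_\gamma^{n+1}\int_M\eta_0\wedge\omega_0^n=0$. Hence $\psi_\gamma=0$.

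\emph{The case $(2,1)$.} Here $\psi_\gamma$ has type $(0,1)$. Let $\theta\in\HH_b^{1,0}$. By the first case, $\theta_i=E^1_{V_i}\theta$ is closed. Let $\omega_i=c_i'+\eps_ib_i'$ be the decomposition~\eqref{eq:split} for the form $\omega_0$. Then $\gamma_i\wedge\omega_i^{n-1}\wedge\theta_i\in F_{V_i}^{n+1}=0$. By Lemma~\ref{lem:kernel}(1), the classes of $c_i$, $c_i'$ and $\theta_i$ have $\F_0$-basic representatives, so $\int_Mc_i\wedge(c_i')^{n-1}\wedge\theta_i=0$. We integrate $\gamma_i\wedge\omega_i^{n-1}\wedge\theta_i$, divide by $\eps_i$ and pass to the limit:
\[
\int_M\eta_0\wedge\bigl(\psi_\gamma\wedge\omega_0^{n-1}+(n-1)\,\psi_{\omega_0}\wedge\gamma\wedge\omega_0^{n-2}\bigr)\wedge\theta=0 .
\]
The choice $\gamma=\omega_0$, $\theta=\overline{\psi_{\omega_0}}$ gives $\psi_{\omega_0}=0$. Then the choice $\theta=\overline{\psi_\gamma}$ gives $\psi_\gamma=0$ for every $\gamma$.

\emph{The case $(2,2)$.} Here $\psi_\gamma$ has type $(1,0)$. By the second case, $\omega_i=E^1_{V_i}\omega_0$ is closed. We have $\gamma_i\wedge\omega_i^{n-1}\in F^{n+1}_{V_i}=0$. As before, $\int_Mc_i\wedge\omega_i^{n-1}\wedge\overline{\psi_\gamma}=0$. Therefore $\int_Mb_i\wedge\omega_i^{n-1}\wedge\overline{\psi_\gamma}=0$. In the limit, $\int_M\eta_0\wedge\psi_\gamma\wedge\omega_0^{n-1}\wedge\overline{\psi_\gamma}=0$, so $\psi_\gamma=0$.
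\end{proof}

\noindent The second case adapts Blanchard's argument~\cite{Bla} on derivations of a Lefschetz algebra.

\subsection{Extension of the contact form}

\begin{proposition}\label{prop:alpha}
For $V$ near $V_0$ there are a complex $1$-form $\alpha_V$ and an element $\tau_V\in\HH_b^{2,0}$ such that the closed basic $(2,0)$-form $\sigma_V=E^2_V\tau_V$ satisfies
\[
(d\alpha_V-\overline{\sigma_V})|_V=0 .
\]
Moreover $\alpha_V\to\eta_0$ and $\sigma_V\to0$ as $V\to V_0$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be a finite-dimensional space of closed $2$-forms in $F^1_{V_0}$ which contains $\omega_0$ and maps onto $H^2(F^1_{V_0})$. By Proposition~\ref{prop:extend} we have real linear maps
\[
\ell_V\colon\mathcal B\oplus\HH_b^{2,0}\longrightarrow H^2(M),\qquad(\gamma,\tau)\longmapsto\bigl[E^1_V\gamma+\overline{E^2_V\tau}\bigr],
\]
depending continuously on $V$. We claim that their rank is constant near $V_0$.

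If $n\ge2$, then $\ell_{V_0}$ is onto by Lemma~\ref{lem:kernel}(1), and the claim follows. Suppose $n=1$. Then $\HH_b^{2,0}=0$ and $b_1(M)=2g$, where $g=\dim\HH_b^{1,0}$. Since $F_V^2=0$, the image of $\ell_V$ has zero cup product with the $g$-dimensional space of classes $[E^1_V\theta]$, $\theta\in\HH_b^{1,0}$. By Poincar\'e duality it has complex dimension at most $g$. The image of $\ell_{V_0}$ contains the $g$-dimensional space of classes $[\eta_0\wedge\theta]$. The claim follows by lower semicontinuity of the rank.

Hence $\ker\ell_V$ varies continuously. Since $(\omega_0,0)\in\ker\ell_{V_0}$, there are $(\gamma_V,\tau_V)\in\ker\ell_V$ tending to $(\omega_0,0)$. The forms $E_V^1\gamma_V+\overline{\sigma_V}$ are exact and tend to $d\eta_0$. So they have primitives $\alpha_V$ tending to $\eta_0$. Finally, $E^1_V\gamma_V$ vanishes on $V$.
\end{proof}

\section{Existence of compatible structures}

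A flow $V$ near $V_0$ is oriented by the condition $\eta_0>0$. Then $\Real\alpha_V$ is positive on the positively oriented tangent vectors of $\F$.

\subsection{Nearby Riemannian flows are isometric}
We use two results on a Riemannian foliation of a closed manifold. By Dom\'{\i}nguez~\cite{Dom}, there is a bundle-like metric whose mean curvature form $\kappa$ is basic. By \'Alvarez L\'opez~\cite{AL}, such a $\kappa$ is closed, and every smooth function is the sum of a smooth basic function and a function $L^2$-orthogonal to all basic functions.

\begin{lemma}\label{lem:taut}
If $V$ is near $V_0$ and $\F$ is Riemannian, then $\F$ is isometric.
\end{lemma}

\begin{proof}
Take a bundle-like metric as above, with transverse part $g_\nu$. Let $\xi$ be the positive unit tangent field of $\F$, and let $\chi$ be its dual form. Up to the sign convention for the mean curvature, $\kappa=\iota_\xi d\chi$.

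Let $a$ be the basic part of $\alpha_V(\xi)$, and let $c>0$ be the minimum of $\Real\alpha_V(\xi)$. For every smooth $\varphi\ge0$, the function $\varphi(\Real a)$ is basic, so $\int_M(\Real a-c)\,\varphi(\Real a)\ge0$. Hence $\Real a\ge c$, and $\log a$ is well defined.

Let $\beta$ be a basic form of type $(n,n-1)$. Then $(d\alpha_V-\overline{\sigma_V})\wedge\beta\in F_V^{n+1}=0$. Also $\overline{\sigma_V}\wedge\beta=0$, since it is basic of degree $2n+1$. As $d\beta$ is a basic function times the transverse volume form, Stokes' theorem gives
\[
0=\int_M\alpha_V\wedge d\beta=\int_Ma\,\chi\wedge d\beta=\int_M\chi\wedge(a\kappa-da)\wedge\beta .
\]
Let $\psi=(a\kappa-da)^{0,1}$, and let $\varpi$ be the fundamental form of a transverse Hermitian metric. The choice $\beta=\overline\psi\wedge\varpi^{n-1}$ shows that $\psi=0$.

Thus $\kappa-d\log a$ is a closed basic $(1,0)$-form. Its imaginary part is $-d\arg a$. So $\arg a$ is locally the imaginary part of a transversely holomorphic function, and it is constant by the maximum principle. Then $\kappa-d\log|a|$ is real of type $(1,0)$, hence zero. This says that $\chi'=|a|\chi$ satisfies $\iota_\xi d\chi'=0$. Therefore $\xi/|a|$ is a Killing field of the metric $\chi'\otimes\chi'+g_\nu$.
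\end{proof}

\subsection{Averaging a potential}
Let $y$ be the coordinate on $\R$, and let $\alpha$ be a complex $1$-form on $M$ whose real part is positive on $\F$. There is a unique almost complex structure $I_\alpha$ on $M\times\R$ whose $(1,0)$-forms are spanned by $V^\perp$ and $dy+i\alpha$. It depends only on $V$ and $\alpha|_V$. For a real function $\rho$, put
\[
d^c\rho=-d\rho\circ I_\alpha,\qquad\mathcal L_\rho(X)=dd^c\rho(X,I_\alpha X).
\]
The quadratic form $\mathcal L_\rho$ is linear in $\rho$. If $\alpha$ is real, then $d^cy=\alpha$. For $(V_0,\eta_0)$ we get $dd^ce^y=e^y(dy\wedge\eta_0+\omega_0)$, so $\mathcal L_{e^y}$ is positive definite.

Integrable structures of this kind were considered by Haefliger and Sundararaman~\cite{HS}. The idea of perturbing and averaging a homogeneous potential comes from the work of Ornea and Verbitsky~\cite{OV}. In our situation $I_\alpha$ need not be integrable.

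\begin{proposition}\label{prop:average}
Let $\delta>0$. If $V$ is sufficiently $C^\infty$-close to $V_0$ and $\F$ is Riemannian, then $\F$ is the Reeb flow of a contact form $\eta$ satisfying~\eqref{eq:normal}, with $\sigma\in E^2_V\HH_b^{2,0}$ and
\begin{equation}\label{eq:small}
|\sigma(X,Y)|\le\delta\bigl(\omega(X,JX)+\omega(Y,JY)\bigr)\qquad(X,Y\in TM/T\F).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:taut}, $\F$ has a positively oriented Killing generator $\xi$. Let $T$ be its torus, and denote averages over $T$ by a superscript $T$. Basic forms are $T$-invariant, so $(d\alpha_V^T-\overline{\sigma_V})|_V=0$. It follows that $d(\alpha^T_V(\xi))=-\iota_\xi d\alpha_V^T$ vanishes on $V$. Thus $c=\alpha_V^T(\xi)$ is a constant, with $\Real c>0$. Rescale $\xi$ so that $|c|=1$. The argument of $\alpha_V(\xi)$ does not depend on the length of $\xi$, and it tends uniformly to $0$ as $V\to V_0$. Since $c$ is an average of values of $\alpha_V(\xi)$, we have $c\to1$.

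Put $\alpha=\alpha_V/c$ and $\sigma=\sigma_V/\overline c$. Then $(d\alpha-\overline\sigma)|_V=0$, and $\alpha\to\eta_0$, $\sigma\to0$ as $V\to V_0$. The structure $I_\alpha$ is invariant under translation in $y$ and tends to that of $(V_0,\eta_0)$. So, for $V$ close enough to $V_0$, the function $\rho=e^y$ satisfies
\begin{equation}\label{eq:psh}
\mathcal L_\rho>0,\qquad\rho\,|\sigma(X,Y)|\le\delta\bigl(\mathcal L_\rho(X)+\mathcal L_\rho(Y)\bigr)
\end{equation}
for $I_\alpha$. This is the last use of closeness. The functions introduced from now on may be large.

The form $(\alpha-\alpha^T)|_V$ is a cocycle of $C^\infty(\wedge^\bullet V^*)$ with zero average. By Section~\ref{sec:iso}, it equals $df|_V$ for a complex function $f$. Since $\alpha^T(\xi)=1$ is real, there is a unique real $1$-form $\chi_0$ which agrees with $\alpha^T$ on $V$. It is $T$-invariant and $\chi_0(\xi)=1$, so $d\chi_0$ is basic. Put $\chi=\chi_0+d\Real f$ and $w=\Imag f$. Then
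\[
\alpha|_V=(\chi+i\,dw)|_V,\qquad\chi(\xi)=\Real\alpha(\xi)>0 .
\]
The real basic form $d\chi$ agrees with $\overline\sigma$ on $V$. Hence $d\chi=\omega_1+\sigma+\overline\sigma$, with $\omega_1$ a closed real basic $(1,1)$-form.

The map $(x,y)\mapsto(x,y+w(x))$ is an isomorphism from $I_\chi$ to $I_\alpha$, and it preserves $\sigma$. So $\rho=e^{y+w}$ satisfies~\eqref{eq:psh} for $I_\chi$. The field $\xi_1=\xi/\chi(\xi)$ preserves $\chi$ and any transverse metric, hence is a Killing field. Its torus $T_1$, acting on the first factor of $M\times\R$, preserves $I_\chi$ and $\sigma$. Conditions~\eqref{eq:psh} are preserved by averaging $\rho$ over $T_1$. Therefore they hold for $\rho=e^{y+u}$, where $e^u$ is the average of $e^w$.

The function $u$ is basic. So $d^cu=i(\overline\partial-\partial)u$ is a basic form on $M$, and $dd^cu$ has type $(1,1)$. Put $\eta=\chi+d^cu$ and $\omega=\omega_1+dd^cu$. Then $\eta(\xi_1)=1$, the form $\omega$ is closed and basic of type $(1,1)$, and $d\eta=\omega+\sigma+\overline\sigma$. Since $d^c(y+u)=\eta$,
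\[
dd^c\rho=\rho\,\bigl(d(y+u)\wedge\eta+d\eta\bigr).
\]
The complex hyperplane field $\ker d(y+u)\cap\ker\eta$ projects isomorphically and complex linearly onto $TM/T\F$. On it, $\mathcal L_\rho(X)=\rho\,d\eta(X,JX)=\rho\,\omega(X,JX)$. So~\eqref{eq:psh} shows that $\omega$ is positive and that~\eqref{eq:small} holds. It also shows that $d\eta$ is nondegenerate on $TM/T\F$. Thus $\eta$ is a contact form with Reeb field $\xi_1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:kahler}}
The hypotheses and conclusions on an individual flow are invariant under diffeomorphisms. By Theorem~\ref{thm:C0}, it suffices to prove them in a $C^\infty$-neighborhood of $V_0$.

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
Part (1) is Proposition~\ref{prop:average}. For (2), we first show that multiplication by $e=[d\eta]$ is injective on $H^j_b(\F)$ for $j\le n-1$. Let $x$ be a basic $j$-form, harmonic for $\omega$, with $e\wedge[x]=0$. Then $\omega\wedge x$ is the harmonic representative of the class of $-(\sigma+\overline\sigma)\wedge x$. Pointwise, $|\omega\wedge x|^2\ge(n-j)|x|^2$. So~\eqref{eq:small} gives
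\[
\|x\|\le\|\omega\wedge x\|\le\|(\sigma+\overline\sigma)\wedge x\|\le C_n\delta\|x\|,
\]
where $C_n$ depends only on $n$. Having chosen $\delta<1/C_n$, we get $x=0$.

Let $f^{p,k}=\dim F^pH_b^k(\F)$, and let $f_0^{p,k}$ be the same number for $\F_0$. By~\eqref{eq:gysin} and the injectivity just proved,
\[
\dim H^k(F_V^p)=f^{p,k}-f^{p,k-2}\qquad(k\le n),
\]
and likewise for $V_0$. For $p=0$ the left side is $b_k(M)$, so $f^{0,k}=f_0^{0,k}$ for $k\le n$. For $p\geq1$, Lemma~\ref{lem:model} and induction on $k$ give $f^{p,k}\le f_0^{p,k}$ for $k\le n$. The Hodge symmetry gives $f^{p,k}+f^{k+1-p,k}=f^{0,k}$ for both flows. Hence all these inequalities are equalities. So the numbers $h_b^{p,q}$ agree for $p+q\le n$, and by duality they agree for all $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Sasakian flow is isometric, and its Euler class is represented by a transverse K\"ahler form. So the conditions are necessary. Conversely, let $\F$ be Riemannian, and take $\eta$ as in~\eqref{eq:normal}. The $(0,2)$-component of the Euler class is the class of the harmonic form $\overline\sigma$. If it vanishes, then $\sigma=0$ and $d\eta=\omega$. Thus $\eta$ defines a compatible Sasakian metric.
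\end{proof}

\noindent Corollary~\ref{cor:h02} follows from Theorems~\ref{thm:main} and~\ref{thm:kahler}(2).

\section{Smooth families of contact forms}

As in~\cite{Noz}, we obtain the smooth dependence from a linear system whose kernel has constant dimension.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $V_t$ be the bundle of $(\F^t,J^t)$. We may assume that $g^t_\nu$ is $J^t$-invariant. For a $2$-form $\gamma$, let $\tr_t\gamma$ be the Hermitian trace of its restriction to $\ker\eta_0\cong TM/T\F^t$. Let $d^*$ be the codifferential of $g_0$. Consider the real vector space $\mathcal K_t$ of triples $(\beta,\tau,c)$, with $\beta$ a real $1$-form, $\tau\in\HH_b^{2,0}$ and $c\in\R$, such that
\begin{equation}\label{eq:system}
d^*\beta=0,\qquad\bigl(d\beta-\overline{E^2_{V_t}\tau}\bigr)\big|_{V_t}=0,\qquad\tr_td\beta=c .
\end{equation}
The second equation says that $d\beta$ is basic, with $(2,0)$-part $E^2_{V_t}\tau$.

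The system has injective symbol in $\beta$. Indeed, let $\zeta\ne0$ and $b$ be real covectors with $(\zeta\wedge b)|_{V_t}=0$. Then $\zeta\wedge b$ is a decomposable real transverse $(1,1)$-form, so it is semidefinite. If its trace vanishes, then it is zero. If also $\langle\zeta,b\rangle=0$, then $b=0$. So~\eqref{eq:system} defines a smooth family of operators between Sobolev spaces, with closed range and with finite-dimensional kernel consisting of smooth solutions. Consequently $\dim\mathcal K_t$ is upper semicontinuous, and the $\mathcal K_t$ form a smooth vector bundle if their dimension is constant.

Let $(\beta,\tau,c)\in\mathcal K_0$. The basic class of $d\beta$ is a multiple of $[\omega_0]$, so $\tau=0$. A closed basic $(1,1)$-form with constant trace is harmonic. Hence $d\beta=\lambda\omega_0$ for some $\lambda\in\R$. Since $d^*\eta_0=0$, the form $\beta-\lambda\eta_0$ is harmonic on $M$. Thus $\dim\mathcal K_0=b_1(M)+1$, and $\eta_0$ is the first entry of an element of $\mathcal K_0$.

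For small $t$, take $\eta$ from Proposition~\ref{prop:average}, with Reeb field $\xi$ and torus $T$. Extend $J^t$ from $\ker\eta$ to $TM$ by $J^t\xi=0$, and put $d^cu=-du\circ J^t$. With the trace taken on $\ker\eta$, the operator
\[
\mathcal Pu=\xi(\xi u)+\tr(dd^cu)
\]
on real functions is elliptic, commutes with $T$, and has no term of order zero. It has index zero. By the maximum principle, its kernel consists of the constants and its image contains no nonzero constant. So we can solve $\mathcal Pu=c-\tr_td\eta$ for a function $u$ and a constant $c$. After averaging, $u$ is basic. Adding an exact form to $\eta+d^cu$ makes it coclosed, and gives a solution of~\eqref{eq:system} with $d\beta\ne0$. Together with the harmonic $1$-forms of $M$, this shows that $\dim\mathcal K_t\ge b_1(M)+1$.

Hence $\dim\mathcal K_t$ is constant near $0$, and $\eta_0$ extends to a smooth family of solutions $(\eta^t,\tau^t,c^t)$. We have $d\eta^t=\omega^t+\sigma^t+\overline{\sigma^t}$, where $\sigma^t=E^2_{V_t}\tau^t$ is closed and $\omega^t$ is closed and basic of type $(1,1)$. By continuity, for small $t$ the form $\omega^t$ is positive and $\eta^t$ is positive on $\F^t$. If the Euler class has type $(1,1)$, then $\sigma^t=0$ as in the proof of Theorem~\ref{thm:main}.
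\end{proof}

\section{Examples}

\subsection{Linear flows on the three-sphere}

\begin{example}\label{ex:sphere}
For a matrix $A$ near the identity, the orbits of $\exp(\C A)$ in $\C^2$ cut out a transversely holomorphic flow on $S^3$ near the Hopf flow. For $A=\operatorname{diag}(1,1+it)$ with $t\ne0$ real, the closed leaf $\{z_2=0\}$ has linear holonomy of modulus different from $1$. So the Riemannian condition cannot be omitted from Theorem~\ref{thm:main} or Corollary~\ref{cor:h02}.

Now let $A_t=\left(\begin{smallmatrix}1&t\\0&1+t^2\end{smallmatrix}\right)$. Each $A_t$ is diagonalizable with positive eigenvalues. So each flow is isomorphic to a weighted Hopf flow, and is Riemannian. The eigenlines $\C(1,0)$ and $\C(1,t)$ give closed leaves $L$ and $L_t$, joined by an arc of length $O(t)$. If $t^2$ is irrational, the space of leaf closures is an interval with endpoints $L$ and $L_t$. Hence every leaf closure meets this arc. For a bundle-like metric, the distance to $L$ is constant on leaf closures. A family of transverse metrics continuous at $t=0$ would give bundle-like metrics uniformly equivalent to the round one. Then all of $S^3$ would lie within distance $O(t)$ of $L$, which is absurd. So this smooth family of Riemannian flows has no continuous family of transverse metrics.
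\end{example}

\subsection{Failure of stability for a transversely K\"ahler flow}

\begin{example}\label{ex:hopf}
This is a variant of the examples discussed in~\cite{GNT,Raz}. Let $\eta$ and $\xi$ be the standard contact form and Reeb field of $S^3$, and let $\overline Z$ span its $CR$ bundle of type $(0,1)$. On $S^3\times T^2$, let $V_t$ be spanned by $\overline Z$, $\partial_x+i\partial_y$ and $\xi+t\partial_x$. These are isometric transversely holomorphic flows, and the leaf space of $V_0$ is the K\"ahler surface $\C P^1\times T^2$. For $t\ne0$, the form $\beta=\eta-dx/t$ is basic, and $d\beta=d\eta$ is a nonzero semipositive $(1,1)$-form. A transverse K\"ahler form $\omega$ would give
\[
0\ne\int\eta\wedge d\beta\wedge\omega=\int d\eta\wedge\beta\wedge\omega=0,
\]
since the last integrand is basic of degree $5$. So in Theorem~\ref{thm:kahler} it is not enough for $V_0$ to be isometric and transversely K\"ahler.
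\end{example}

\subsection{Irregular deformations which are not Sasakian}

\begin{example}\label{ex:irregular}
Let $X$ be a product of two elliptic curves, and let $\Omega_1,\Omega_2$ be linearly independent constant K\"ahler forms with periods in $2\pi\mathbb Z$. Let $P\to X$ be a principal $T^2$-bundle with curvature $(\Omega_1,\Omega_2)$, and put $M=P\times_{T^2}S^3$. Let $\vartheta_j$ be the angular forms, so that $d\vartheta_j=\Omega_j$. For an irrational $a>0$, let $\xi$ generate the $T^2$-action with weights $(1,a)$. It is the Reeb field of the Sasakian contact form
\[
\eta=\frac{|z_1|^2\vartheta_1+|z_2|^2\vartheta_2}{|z_1|^2+a|z_2|^2}.
\]
For a constant complex structure $J$ on $X$, let $V_J$ be spanned by $\xi$, the $(0,1)$-vectors of the fibers, and the horizontal lifts of the $(0,1)$-vectors of $J$. It is involutive if and only if $\Omega_2^{0,2}=a\,\Omega_1^{0,2}$, and then $(d\eta)^{0,2}=\Omega_1^{0,2}$. The map $J\mapsto(\Omega_1^{0,2},\Omega_2^{0,2})$ is a submersion at the initial structure, because $\Omega_1$ and $\Omega_2$ are independent. So there are arbitrarily small deformations with $\Omega_2^{0,2}=a\,\Omega_1^{0,2}\ne0$. They are Riemannian, have non-closed leaves, and admit no compatible Sasakian metric.
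\end{example}

\subsection{Sharpness of the topology}

\begin{example}\label{ex:sharp}
Take the standard family $X_t$ with $X_t\cong\C P^1\times\C P^1$ for $t\ne0$ and $X_0$ the second Hirzebruch surface. The circle bundles with Euler class $c_1(X_t)$ give a smooth family of transversely K\"ahler flows $W_t$ on one manifold $M$, with Euler class of type $(1,1)$. They are Sasakian for $t\ne0$. The flow $W_0$ is not, because $c_1(X_0)$ vanishes on the $(-2)$-curve. So Theorem~\ref{thm:main} does not extend to whole connected families.

Fix $t\ne0$ and $\eps>0$. Choose finitely many disjoint closed balls in charts for $W_t$ which cover $M$ up to a set of measure less than $\eps$. By maps $(r,z)\mapsto(\pm\lambda r,\lambda z)+\text{const}$, with $\lambda>0$ small, embed them disjointly in a chart for $W_0$, preserving the orientation of $M$. By the disc theorem these embeddings extend to a diffeomorphism $f$ of $M$. Then $f^*W_0=W_t$ outside a set of measure less than $\eps$. The Grassmann bundle is compact, so $W_t$ is a limit of flows isomorphic to $W_0$ in $L^q$ for every $q<\infty$. Hence the uniform norm in Theorem~\ref{thm:main} cannot be replaced by any $L^q$ norm with $q$ finite.
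\end{example}

\end{document}
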